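# A short proof that compact connected manifolds have no smooth quantum symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goswami proved that a compact quantum group acting faithfully and smoothly on a compact connected manifold is classical. We give a short, elementary proof. After the action is linearized, the theorem follows from the Jacobi identity, a dimension count, and the fact that short secants of a submanifold are almost tangent. The proof uses only first derivatives, so it also covers $C^1$ actions and manifolds with boundary.

## 1. Introduction

Let $(Q,\Delta)$ be a compact quantum group and $M$ a compact $C^r$ manifold, $1\le r\le\infty$. An *action* of $Q$ on $M$ is a unital $*$-homomorphism
$$\alpha:C(M)\to C(M)\otimes Q=C(M,Q)$$
such that $(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\Delta)\alpha$ and the span of $\alpha(C(M))(1\otimes Q)$ is dense. It is *faithful* if the elements $\alpha(f)(x)$ generate $Q$ as a $C^*$-algebra. It is *of class $C^r$* if $\alpha(C^r(M))\subset C^r(M,Q)$ and the span of $\alpha(C^r(M))(1\otimes Q)$ is dense in $C^r(M,Q)$. For $r=\infty$ this is the notion of smooth action used in [G, GJ].

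**Theorem 1.** *Let $\alpha$ be a faithful action of class $C^r$ of a compact quantum group $Q$ on a compact connected $C^r$ manifold $M$, with or without boundary, where $1\le r\le\infty$. Then $Q$ is commutative. More precisely, $Q=C(G)$ for a compact Lie group $G$, and $\alpha$ comes from a $C^r$ action of $G$ on $M$.*

### Previous results

Goswami and Joardar [GJ] proved this for smooth actions that commute with a Riemannian Laplacian. Goswami [G, Theorem 3.10] proved it for all smooth actions on closed manifolds, settling his conjecture. His proof has three stages.

1. Average a Laplacian over $Q$, and use Brownian stopping times and Banach-space-valued martingales to show that the average is local. This leads to an invariant Riemannian metric.
2. Lift the action to the cotangent sphere bundle to show that its higher derivatives at a point commute.
3. Apply the argument of [GJ]. Lift the action to the orthonormal frame bundle, embed that bundle isometrically in Euclidean space, extend the action to a tubular neighbourhood, and prove that the extension is affine.

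Chirvasitu and Goswami [CG, Theorem 2.7] later removed the $C^\infty$ density hypothesis, following the same route. I know of no proof by another route. The conclusion fails for disconnected manifolds (Wang [Wa]) and for general connected compact spaces (Huang [H1]).

### What is new

We give a proof that needs none of these three stages. It uses no probability, Laplacian, higher derivative or lifted action, and it invokes no result from [G], [GJ] or [CG]. To my knowledge the statement for finite $r$ is also new.

The core is a statement about a single matrix, with no quantum group in it. Let $M\subset\mathbb R^n$ be compact and let $B$ be a unital $C^*$-algebra. Call a column $X\in B^n$ an *$M$-point* if there is a unital $*$-homomorphism $C(M)\to B$, written $f\mapsto f(X)$, that sends the $i$-th coordinate function to $X_i$. Equivalently, the $X_i$ are commuting self-adjoint elements with joint spectrum in $M$. By Stone–Weierstrass, each $f(X)$ is a limit of polynomials in the $X_i$.

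**Theorem 2.** *Let $M\subset\mathbb R^n$ be a compact connected $C^1$ submanifold, with or without boundary, that spans $\mathbb R^n$ linearly. Let $B$ be a unital $C^*$-algebra with a faithful tracial state $\tau$, and let $u\in\mathrm{Mat}_n(B)$ be a unitary matrix with self-adjoint entries. If $ux$ is an $M$-point for every $x\in M$, then the entries of $u$ commute.*

Section 2 proves Theorem 2, and Section 3 deduces Theorem 1 from textbook facts. These two sections are the whole proof. An appendix, which Theorem 1 does not need, recovers the refinement of [CG] as well.

### Borrowed ideas

The linearization in Section 3 is standard. It rests on Podleś's spectral subspaces [P] and is mentioned in the introduction of [GJ], where it is set aside because it does not obviously give commutativity. Traciality of the Haar state for faithful actions on classical spaces is due to Huang [H2].

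First-order commutativity, our Step 1, is also an intermediate result in [GJ] and [G]. In [G] it is what the probabilistic argument delivers.

The joint spectral measure of left and right multiplication is a familiar device; see for example [Co]. Step 4 imitates the classical proof that an isometry of a connected manifold is determined by its value and derivative at one point.

## 2. Proof of Theorem 2

Put $\|b\|_2=\tau(b^*b)^{1/2}$ for $b\in B$, and let $L^2(B)$ be the Hilbert space completion. Since $\tau$ is a trace, left and right multiplication by $a\in B$ both have norm at most $\|a\|$ on $L^2(B)$. Their adjoints are left and right multiplication by $a^*$.

For $\xi\in B^n$ put $\|\xi\|_2^2=\sum_i\|\xi_i\|_2^2$. Then $\|T\xi\|_2\le\|T\|\,\|\xi\|_2$ for $T\in\mathrm{Mat}_n(B)$.

Let $m=\dim M$, and let $P(x)$ be the orthogonal projection of $\mathbb R^n$ onto the linear subspace $T_xM$. This subspace is spanned by the initial velocities of $C^1$ curves in $M$ starting at $x$, even when $x$ is a boundary point. The matrix function $P$ is continuous. So for each $M$-point $X$ we get a projection $P(X)\in\mathrm{Mat}_n(B)$, defined entry by entry.

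The geometry enters through one inequality.

**Lemma 3 (secants are almost tangent).** *For each $\theta>0$ there is a constant $K_\theta$ with the following property. Let $X,Y$ be $M$-points, let $b\in B$, and put*
$$\xi_i=X_ib-bY_i,\qquad \eta=\sum_i(X_i\xi_i-\xi_iY_i).$$
*Then*
$$\|(1-P(X))\xi\|_2\le\theta\|\xi\|_2+K_\theta\|\eta\|_2 .$$

*Proof.* A local $C^1$ parametrization $\varphi$ of $M$, restricted to a small closed ball or half-ball, is bi-Lipschitz and satisfies $\varphi(t)-\varphi(s)=d\varphi_s(t-s)+o(|t-s|)$ uniformly. By compactness there is therefore $\delta>0$ such that $|(1-P(x))(x-y)|\le\theta|x-y|$ whenever $x,y\in M$ and $|x-y|<\delta$. With $K_\theta=1/\delta$ we get
$$|(1-P(x))(x-y)|^2\le\theta^2|x-y|^2+K_\theta^2|x-y|^4\qquad\text{for all }x,y\in M. \tag{1}$$

Left and right multiplications commute, so there is a $*$-representation $\rho$ of $C(M\times M)$ on $L^2(B)$ with $\rho(f\otimes g)c=f(X)\,c\,g(Y)$. Let $\nu$ be the spectral measure of the vector $b$, so that
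$$\|\rho(k)b\|_2^2=\int|k|^2\,d\nu\qquad(k\in C(M\times M)).$$
The map $k\mapsto\rho(k)b$, applied componentwise, sends the three functions
$$(1-P(x))(x-y),\qquad x-y,\qquad |x-y|^2$$
to $(1-P(X))\xi$, $\xi$ and $\eta$ respectively. Now integrate (1) against $\nu$ and take square roots. ∎

We turn to the theorem. For $v\in\mathbb R^n$ the entries of $uv$ are self-adjoint, and $u^*u=1$ gives
$$\sum_i(uv)_i(uv')_i=\langle v,v'\rangle 1\qquad(v,v'\in\mathbb R^n). \tag{2}$$
In particular $\|(uv)_i\|\le|v|$ and $\|uv\|_2=|v|$. Since the right side of (2) is symmetric,
$$\sum_i\big[(uv)_i,(uv')_i\big]=0. \tag{3}$$
Below, $x$ and $y$ are points of $M$, and $X=ux$, $Y=uy$.

**Step 1.** *If $v\in T_xM$, the entries of $V=uv$ commute with those of $X$.*

We have $[(uz)_i,(uz)_j]=0$ for all $z\in M$. Differentiating at $x$ in the direction $v$ gives $[X_i,V_j]=[X_j,V_i]$. The operators $[X_i,\cdot\,]$ commute with each other, so by (3)
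$$\sum_i[X_i,[X_i,V_j]]=\sum_i[X_i,[X_j,V_i]]=\Big[X_j,\sum_i[X_i,V_i]\Big]=0 .$$
Each $[X_i,\cdot\,]$ is self-adjoint on $L^2(B)$. Taking the inner product with $V_j$ therefore gives $\sum_i\|[X_i,V_j]\|_2^2=0$.

**Step 2.** *We have $P(X)=uP(x)u^*$.*

Apply Lemma 3 with $b=1$. Then $\xi=u(x-y)$, and by (2)
$$\eta=\sum_i(X_i^2-2X_iY_i+Y_i^2)=|x-y|^2\,1.$$
Hence
$$\|(1-P(X))\,u(x-y)\|_2\le\theta|x-y|+K_\theta|x-y|^2 .$$
Take $y=\gamma(t)$, where $\gamma$ is a curve in $M$ starting at $x$ with velocity $v$. Divide by $t$, let $t\downarrow0$, and then let $\theta\downarrow0$. We obtain $(1-P(X))uv=0$. Such vectors $v$ span $T_xM$, so the projection $e=uP(x)u^*$ satisfies $e\le P(X)$.

Now count dimensions. If $v_1,\dots,v_m$ is an orthonormal basis of $T_xM$, then $e=\sum_k(uv_k)(uv_k)^*$. By (2),
$$\sum_ie_{ii}=\sum_k\sum_i(uv_k)_i^2=m\,1 .$$
Also $\sum_iP(X)_{ii}=m\,1$, because the function $\operatorname{tr}P$ is constantly $m$. So the projection $p=P(X)-e$ satisfies $\sum_{i,j}p_{ij}p_{ij}^*=\sum_ip_{ii}=0$, and $p=0$.

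For $b\in B$, consider the linear subspace
$$L_b=\{v\in\mathbb R^n:\ b\text{ commutes with all entries of }uv\}.$$

**Step 3.** *If $x\in L_b$ and $T_xM\subset L_b$, then $L_b$ contains a neighbourhood of $x$ in $M$.*

For $y\in M$ put $\xi_i=[Y_i,b]$ and $\eta=\sum_i[Y_i,\xi_i]$. We must show that $\xi=0$ when $y$ is near $x$. We do this by showing that its tangential and normal parts are both small compared with $\xi$ itself.

*Tangential part.* The element $b$ commutes with the entries of $X$, hence with those of $P(X)$. By Step 2, $P(X)Y=uP(x)y$. Since $P(x)y\in T_xM\subset L_b$, the element $b$ also commutes with the entries of $P(X)Y$. The Leibniz rule now gives $P(X)\xi=0$. Using Step 2 at both $x$ and $y$,
$$\|P(Y)\xi\|_2=\|(P(Y)-P(X))\xi\|_2\le\|P(y)-P(x)\|\,\|\xi\|_2 . \tag{4}$$

*Normal part.* Since $[X_i,b]=0$, the Jacobi identity and (3) give
$$\sum_i[X_i,\xi_i]=\Big[\sum_i[X_i,Y_i],\,b\Big]=0.$$
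Thus $\eta=\sum_i[Y_i-X_i,\xi_i]$. As $\|Y_i-X_i\|\le|x-y|$, it follows that $\|\eta\|_2\le2n|x-y|\,\|\xi\|_2$. Lemma 3, with both $M$-points equal to $Y$ and $\theta=\frac12$, gives
$$\|(1-P(Y))\xi\|_2\le\big(\tfrac12+2nK_{1/2}|x-y|\big)\|\xi\|_2 . \tag{5}$$

Adding (4) and (5),
$$\|\xi\|_2\le\Big(\tfrac12+2nK_{1/2}|x-y|+\|P(y)-P(x)\|\Big)\|\xi\|_2 .$$
For $y$ near $x$ the factor in parentheses is less than $1$, so $\xi=0$.

**Step 4.** *The entries of $u$ commute.*

Fix $x_0\in M$, let $b$ be an entry of $ux_0$, and put
$$\Omega=\{x\in M:\ x\in L_b\text{ and }T_xM\subset L_b\}.$$
By Step 1, $x_0\in\Omega$. The set $\Omega$ is closed because $P$ is continuous. It is open by Step 3, because a linear subspace that contains an open piece of $M$ also contains the tangent spaces of that piece.

Since $M$ is connected, $\Omega=M$. Thus the entries of $ux_0$ commute with those of $ux$ for all $x_0,x\in M$. As $M$ spans $\mathbb R^n$, all entries of $u$ commute. ∎

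## 3. Proof of Theorem 1

We use the following textbook facts. For (A)–(C) see [Wo] or [NT, Chapter 1], and for (D) see [Hi, Chapters 1 and 2].

- **(A)** The matrix coefficients of the finite-dimensional unitary representations of $Q$ span a dense Hopf $*$-subalgebra $Q_0$, with counit $\varepsilon$ and bijective antipode $S$. The Haar state $h$ satisfies $(\mathrm{id}\otimes h)\Delta=(h\otimes\mathrm{id})\Delta=h(\cdot)1$ and is faithful on $Q_0$.
- **(B)** If $Q$ is generated by the entries of finite-dimensional unitary representations $w$ with self-adjoint entries, then $h$ is a trace. Indeed, these entries generate $Q_0$ and $S(w_{ij})=w_{ji}$, so $S^2=\mathrm{id}$, which is equivalent to traciality of $h$.
- **(C)** A commutative compact quantum group is $C(G)$ for a compact group $G$.
- **(D)** A compact $C^r$ manifold has a $C^r$ embedding into some Euclidean space, and every $C^r$ map sufficiently $C^1$-close to an embedding is an embedding.

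Call a finite-dimensional subspace $E\subset C^r(M)$ a *comodule* if $\alpha(E)\subset E\otimes Q_0$ and $(\mathrm{id}\otimes\varepsilon)\alpha=\mathrm{id}$ on $E$. Sums and complex conjugates of comodules are comodules. So the union $\mathcal A$ of all comodules is a linear space closed under conjugation.

**(a) $\mathcal A$ is dense in $C^r(M)$.** For $f\in C^r(M)$ and $a\in Q_0$ put
$$f_a=(\mathrm{id}\otimes h)\big(\alpha(f)(1\otimes a)\big)\in C^r(M).$$
In Sweedler's notation, $1\otimes a=\sum\Delta(a_{(2)})\,(S^{-1}(a_{(1)})\otimes1)$. Invariance of $h$ therefore gives
$$(\mathrm{id}\otimes h)\big(\Delta(q)(1\otimes a)\big)=\sum h(qa_{(2)})\,S^{-1}(a_{(1)})\qquad(q\in Q).$$
Together with $(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\Delta)\alpha$, this yields
$$\alpha(f_a)=\sum f_{a_{(2)}}\otimes S^{-1}(a_{(1)}).$$
So as $a$ runs over the span of the coefficients of a finite-dimensional representation, the functions $f_a$ form a comodule. Hence every $f_a$ lies in $\mathcal A$.

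By hypothesis and the density of $Q_0$, the elements $\alpha(f)(1\otimes a)$ span a dense subspace of $C^r(M,Q)$. Applying the continuous surjection $\mathrm{id}\otimes h:C^r(M,Q)\to C^r(M)$ proves (a).

**(b) On a comodule $E=\overline E$, the action is given by an orthogonal matrix.** Let $\lambda$ be a finite positive measure of full support on $M$, and put $\mu=(\lambda\otimes h)\alpha$. This is a positive functional on $C(M)$, and invariance of $h$ gives
$$(\mu\otimes\mathrm{id})\alpha=\mu(\cdot)1.$$

Suppose $f\in E$ is real and $\mu(f^2)=0$. Then $h(\alpha(f)(x)^2)=0$ for all $x$. Faithfulness of $h$ on $Q_0$ gives $\alpha(f)=0$, and applying the counit gives $f=0$. So $E$ has a basis of real functions $F_1,\dots,F_n$ with $\mu(F_iF_j)=\delta_{ij}$. Write
$$\alpha(F_i)=\sum_jF_j\otimes w_{ji}.$$
The $w_{ij}\in Q_0$ are self-adjoint, $\Delta(w_{ij})=\sum_kw_{ik}\otimes w_{kj}$, and $\varepsilon(w_{ij})=\delta_{ij}$. So $w$ is invertible, with inverse $(S(w_{ij}))$. Applying $\mu\otimes\mathrm{id}$ to $\alpha(F_iF_k)$ gives $\sum_jw_{ji}w_{jk}=\delta_{ik}1$. Thus $w$ is a unitary representation with self-adjoint entries.

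**(c) Conclusion.** By (a) and (D), some comodule $E=\overline E$ contains the components of an embedding of $M$. Choose $F_i$ and $w$ as in (b). Then $F=(F_1,\dots,F_n)$ is also an embedding, and we identify $M$ with $F(M)\subset\mathbb R^n$. It spans $\mathbb R^n$ because the $F_i$ are linearly independent.

Put $u=w^*$, so that $u_{ij}=w_{ji}$. For $x\in M$ we have
$$\alpha(F_i)(x)=(ux)_i .$$
Thus $ux$ is an $M$-point, with $f(ux)=\alpha(f)(x)$. Each $\alpha(f)(x)$ is then a limit of polynomials in the $w_{ij}$, so by faithfulness the $w_{ij}$ generate $Q$. By (B), $h$ is a trace.

It follows that $J=\{q\in Q:h(q^*q)=0\}$ is a closed two-sided ideal, and $h$ induces a faithful tracial state on $B=Q/J$. Theorem 2 shows that the commutators $[w_{ij},w_{kl}]$ lie in $J$. But $J\cap Q_0=0$ by (A), so they vanish. Hence $Q$ is commutative.

By (C), $Q=C(G)$ for a compact group $G$. The continuous homomorphism $w:G\to O(n)$ is injective because its entries generate $C(G)$, so $G$ is a compact Lie group. Finally, $\alpha(f)(x)(g)=f(w(g)^{\mathsf T}x)$. So $\alpha$ comes from the restriction to $M$ of a linear action of $G$ on $\mathbb R^n$, and this restriction is of class $C^r$. ∎

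## Appendix. Weakly smooth actions

Chirvasitu and Goswami call an action *weakly smooth* if $\alpha(C^\infty(M))\subset C^\infty(M,Q)$. Their form of the theorem also follows from Theorem 2.

**Theorem 4 ([CG]).** *A compact quantum group with a faithful weakly smooth action on a closed connected smooth manifold is commutative.*

*Proof.* We keep the notation of Section 3, with $r=\infty$ and $\lambda$ a probability measure. Density in $C^\infty(M,Q)$ was used only to approximate an embedding in the $C^1$ norm. It therefore suffices to show that each $f\in C^\infty(M)$ lies in the $C^1$-closure of $\mathcal A$.

The argument in (a) still shows that $\mathcal A$ is uniformly dense in $C(M)$. So the entries of all the matrices $w$ from (b) together generate $Q$. By (B), $S^2=\mathrm{id}$ and $h$ is a trace. Then $S$ commutes with $*$, and since $h\circ S=h$, it extends to an isometry of $L^2(Q,h)$.

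*The measure $\mu$ has full support.* Let $\bar\alpha:C(M)\to C(M,Q/J)$ be induced by $\alpha$. Fix $x\in M$ and put $\mu_x=(\delta_x\otimes h)\alpha$. Apply (b) to an $n$-dimensional comodule $E=\overline E$, using $\lambda+\delta_x$ in place of $\lambda$. The resulting basis is orthonormal for $\mu+\mu_x$, and unitarity of $w$ gives
$$\sum_iF_i(x)^2=\mu_x\Big(\sum_iF_i^2\Big)\le n.$$
By Cauchy–Schwarz, every real $g\in E$ satisfies
$$g(x)^2\le n\,(\mu+\mu_x)(g^2)\le2n\|\bar\alpha(g)\|^2.$$
The $k$-fold products of elements of $E$ span a self-conjugate comodule of dimension at most $(k+1)^n$. Apply the inequality to $g^k$, take $2k$-th roots, and let $k\to\infty$. This gives $|g(x)|\le\|\bar\alpha(g)\|$. By uniform density of $\mathcal A$, the map $\bar\alpha$ is injective. Since $h$ is faithful on $Q/J$, it follows that $\mu$ has full support.

*Approximation.* Expand $\alpha(f)=\sum_k\phi_k\otimes q_k$ in an orthonormal eigenbasis of any Laplacian on $M$, ordered by eigenvalue. Smoothness implies that $\|q_k\|$ decays faster than every power of $k$, while each $C^l$ norm of $\phi_k$ grows at most polynomially. By the closed graph theorem, $\|\alpha(\phi_k)\|_{C^1}$ also grows at most polynomially.

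For smooth $\phi$ we have $\|\phi_a\|_{C^1}\le\|\alpha(\phi)\|_{C^1}\|a\|_2$. So $\phi_a$ makes sense for all $a\in L^2(Q,h)$ and lies in the $C^1$-closure of $\mathcal A$. Hence so does
$$\tilde f=\sum_k(\phi_k)_{Sq_k}.$$

We claim that $\tilde f=f$. Let $E$, $F_i$ and $w$ be as in (b), for the measure $\mu$. Since $F_j\otimes1=\sum_i(1\otimes w_{ji})\alpha(F_i)$, invariance of $\mu$ gives
$$(\mu\otimes\mathrm{id})\big((F_j\otimes1)\alpha(\phi)\big)=\sum_i\mu(F_i\phi)\,w_{ji}\qquad(\phi\in C(M)).$$
Using this first for $\phi=\phi_k$ and then for $\phi=f$, we get
$$\mu(F_j\tilde f)=\sum_{i,k}\mu(F_i\phi_k)\,h(w_{ji}\,Sq_k)=\sum_{i,l}\mu(F_lf)\,h\big(w_{ji}S(w_{il})\big)=\mu(F_jf).$$
Thus $\tilde f-f$ is orthogonal in $L^2(\mu)$ to the uniformly dense space $\mathcal A$. Since $\mu$ has full support, $\tilde f=f$. ∎

## References

[CG] A. Chirvasitu and D. Goswami, *Existence and rigidity of quantum isometry groups for compact metric spaces*, Comm. Math. Phys. 380 (2020); arXiv:1902.09732.

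[Co] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976), 73–115.

[G] D. Goswami, *Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds*, Adv. Math. 369 (2020); arXiv:1805.05765.

[GJ] D. Goswami and S. Joardar, *Non-existence of faithful isometric action of compact quantum groups on compact, connected Riemannian manifolds*, Geom. Funct. Anal. 28 (2018); arXiv:1309.1294.

[Hi] M. W. Hirsch, *Differential Topology*, Graduate Texts in Mathematics 33, Springer, 1976.

[H1] H. Huang, *Faithful compact quantum group actions on connected compact metrizable spaces*, J. Geom. Phys. 70 (2013); arXiv:1202.1175.

[H2] H. Huang, *Invariant subsets under compact quantum group actions*, J. Noncommut. Geom. 10 (2016); arXiv:1210.5782.

[NT] S. Neshveyev and L. Tuset, *Compact Quantum Groups and Their Representation Categories*, Cours Spécialisés 20, Société Mathématique de France, 2013.

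[P] P. Podleś, *Symmetries of quantum spaces. Subgroups and quotient spaces of quantum SU(2) and SO(3) groups*, Comm. Math. Phys. 170 (1995), 1–20.

[Wa] S. Wang, *Quantum symmetry groups of finite spaces*, Comm. Math. Phys. 195 (1998), 195–211.

[Wo] S. L. Woronowicz, *Compact quantum groups*, in Symétries quantiques (Les Houches, 1995), North-Holland, 1998, 845–884.

Theorem numbers in [G] and [CG] refer to the arXiv versions.
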